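\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\title{Short proofs of the Hu--Lin estimates\\ for unitary orbits of normal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

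\begin{document}
\maketitle

\begin{abstract}
Hu and Lin proved that $C\cdot D_c(x,y)\le\dist(\U(x),\U(y))\le D_c(x,y)$ for normal elements of a unital AF-algebra, where $D_c$ is defined by Cuntz comparison. They extended the upper bound to simple \CA s with real rank zero, stable rank one and weakly unperforated $K_0$-group. We give short proofs. The lower bound holds in every unital \CA, with $C=1/(2\sqrt2)$. The upper bounds, including the one for equal non-zero $K_1$-indices, need no weak unperforation and no classification theory. Of their two bounds for unequal indices, we prove one and give a counterexample to the other.
\end{abstract}

\section{Introduction}

Let $A$ be a unital \CA, let $x,y\in A$ be normal, and let $\U(x)$ and $\U(y)$ be the closures of their unitary orbits. It is an old problem to estimate $\dist(\U(x),\U(y))$ by spectral data. For matrices, the optimal matching distance between the eigenvalues is an upper bound, and Bhatia, Davis and McIntosh \cite{BDM} showed that a universal multiple of it is a lower bound. Davidson \cite{Dv,Dv2} treated operators on Hilbert space and elements of the Calkin algebra. Hiai and Nakamura \cite{HN} treated von Neumann algebras.

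Hu and Lin \cite{HL} replaced the matching distance by a quantity $D_c(x,y)$ defined in the Cuntz semigroup. Their main theorem \cite[8.1]{HL} says that, for a universal $C>0$ and every unital AF-algebra,
\begin{equation}\label{I1}
C\cdot D_c(x,y)\le \dist(\U(x),\U(y))\le D_c(x,y).
\end{equation}
They also consider separable simple algebras with real rank zero, stable rank one and weakly unperforated $K_0$-group. There the upper bound in (\ref{I1}) persists if the $K_1$-indices of $x$ and $y$ vanish \cite[3.6]{HL}. If the indices merely agree, then \cite[6.7]{HL} gives
\begin{equation}\label{I2}
\dist(\U(x),\U(y))\le D_c^e(x,y),
\end{equation}
where $D_c\le D_c^e\le 2D_c$, and $D_c$ may replace $D_c^e$ if the pair has what they call a hub.

Elliott and Liu \cite{EL} later proved that the Cuntz distance equals the orbit distance for positive elements of any algebra with real rank zero and stable rank one. Jacelon, Strung and Vignati \cite{JSV} obtained equality for certain normal elements of classifiable algebras. An, Elliott and Liu \cite{AEL} apply (\ref{I2}) and quote it from \cite{HL}; we know of no other proof of it.

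We prove all the estimates just quoted from \cite{HL}, without separability or weak unperforation. Two short lemmas give (\ref{I1}). The first says that
\begin{equation}\label{I3}
D_c(x,y)\le 2\sqrt2\,\|x-y\|
\end{equation}
in every unital \CA. It is proved by writing down one invertible element which implements all the required Cuntz comparisons. It replaces the reduction to matrices, the theorem for matrices, and the continuity lemma for $D_c$ used in \cite{HL}. The second is a marriage lemma, proved by induction from Riesz interpolation alone. It replaces the structure theorems for dimension groups with and without torsion.

For (\ref{I2}), we split off a common small summand from $x$ and $y$, use it to cancel both indices, and apply the case of zero index. Summands of opposite index also appear in the proof of \cite[5.5]{HL}. Here we build them from closed curves and apply them to $x$ and $y$ at once. As a result we need no AH models, no existence or uniqueness theorems for homomorphisms, no trace estimates and no $KK$-theory.

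Apart from standard facts, we quote one theorem: the Friis--R\o rdam form of Lin's criterion for approximation by normal elements with finite spectrum (Theorem \ref{FR}). Lin's criterion is an external input to \cite{HL} as well. No result of \cite{HL} is used.

For unequal indices, \cite[7.3]{HL} states two upper bounds, $D_1$ and $D_2$. We prove the first. The second is false as stated in the arXiv version, whose numbering we follow.

The paper is arranged as follows. Section 2 fixes notation and proves (\ref{I3}). Section 3 proves (\ref{I1}) and its extension to simple algebras. Section 4 contains the lemmas on small corners, and Section 5 proves (\ref{I2}). Section 6 treats unequal indices. Section 7 recovers the remaining lower bounds of \cite{HL}.

\section{Preliminaries}

\begin{df}
For $S\subset\C$ and $r>0$ put $S_r=\{z:\dist(z,S)<r\}$. The distance to the empty set is $\infty$. Throughout, $x$ and $y$ are normal elements of a unital \CA\ $A$, with spectra $X$ and $Y$. The \emph{index} of $x$ is the function
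$$\ind_x:\C\setminus X\to K_1(A),\qquad \ind_x(\lambda)=[\lambda-x].$$
It is locally constant and vanishes on the unbounded component. We write $\Inv_0(A)$ for the identity component of the invertible group.

For an element of a corner $pAp$, the spectrum, functional calculus and index are taken in that corner. We write $a\oplus b$ for the sum of elements of orthogonal corners.
\end{df}

\begin{df}
For positive $a,b$, write $a\lesssim b$ if $v_n^*bv_n\to a$ for some sequence $(v_n)$. This holds, for example, if $a=sbt$ for some $s,t$. Let $W(A)$ be the Cuntz semigroup. For open $O\subset\C$, let $\mu_x(O)\in W(A)$ be the class of $f(x)$, where $f\ge0$ is any continuous function with $\{f>0\}=O$. Then $\mu_x$ is monotone, subadditive and additive on disjoint sets, and $\mu_x(O)=0$ exactly when $O\cap X=\emptyset$. As in \cite{HL}, put
$$D_c(x,y)=\inf\{r>0:\ \mu_x(O)\le\mu_y(O_r)\text{ for all open }O\subset\C\}.$$

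Clearly $D_c$ satisfies the triangle inequality, is unitarily invariant in each variable, and does not increase when a common summand is added. If $r>D_c(x,y)$ and $S\subset\C$, then
\begin{equation}\label{Hall}
\mu_x(S_\eta)\le\mu_y(S_r)\quad\text{for all small }\eta>0.
\end{equation}
In particular $X\subset Y_r$. If $g:\C\to\C$ is continuous, then $\mu_{g(x)}(O)=\mu_x(g^{-1}(O))$. So $D_c(x,g(x))$ and $D_c(g(x),x)$ are at most $\ep$ when $|g(z)-z|<\ep$ for all $z$.
\end{df}

\begin{rem}
We use the following standard facts about a unital \CA\ $A$ with real rank zero and stable rank one.
\begin{enumerate}
\item Its corners have the same two properties, and each non-zero hereditary subalgebra contains a non-zero projection \cite{BP}.
\item Projections cancel: $[p]\le[q]$ in $K_0(A)$ if and only if $p\lesssim q$, and equivalent projections are unitarily equivalent. In $W(A)$, if $p$ is a projection and $a+[p]\le b+[p]$, then $a\le b$ \cite[4.2]{RW}.
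\item $K_0(A)$ has Riesz interpolation \cite{Zh}, and $\Inv(A)/\Inv_0(A)\cong K_1(A)$ \cite[2.10]{Ri}.
\item Suppose that $A$ is also simple. Then $K_1(pAp)\cong K_1(A)$ canonically for each projection $p\ne0$ \cite{Br}. Given finitely many non-zero projections, some non-zero projection is subequivalent to all of them. If $A$ is infinite dimensional, a non-zero projection is a sum of any prescribed finite number of non-zero projections.
\end{enumerate}
\end{rem}

\begin{thm}[{\cite[3.2]{FR}}; see also \cite{Lin}]\label{FR}
Let $A$ be a unital \CA\ of real rank zero and let $x\in A$ be normal. If $\lambda-x$ lies in the closure of $\Inv_0(A)$ for every $\lambda\in\C$, then $x$ is a limit of normal elements with finite spectrum.
\end{thm}

\begin{lem}\label{Lip}
In every unital \CA, $D_c(x,y)\le2\sqrt2\,\|x-y\|$.
\end{lem}

\begin{proof}
By scaling, it suffices to prove $D_c(x,y)\le2$ when $d=\|x-y\|<1/\sqrt2$. For $\xi\in\C$ and $a$ in $\C$ or in $A$, write $\langle\xi,a\rangle=\re(\bar\xi a)$. Let $B$ be the unit disc and put
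$$k(\xi)=\frac1{4\pi^3}\Big(\int_B\cos\langle\xi,z\rangle\,dz\Big)^2,\qquad
u_\xi=e^{i\langle\xi,y\rangle}e^{-i\langle\xi,x\rangle},\qquad
t=\int_\C k(\xi)u_\xi\,d\xi\in A,$$
where the integrals are with respect to area. By Plancherel's theorem,
$$\hat k(z):=\int_\C k(\xi)e^{i\langle\xi,z\rangle}d\xi=\frac1\pi\operatorname{area}(B\cap(B+z)).$$
So $k$ is a probability density, and $\hat k(z)=0$ for $|z|\ge2$.

We first show that $t$ is invertible. From $\cos\theta\ge1-\theta^2/2$ and $\int_B\langle\xi,z\rangle^2dz=\pi|\xi|^2/4$ we get $k(\xi)\ge\frac1{4\pi}(1-|\xi|^2/8)^2$ for $|\xi|^2\le8$. The unitary $u_\xi$ satisfies $\|u_\xi-1\|\le d|\xi|$, because $\|e^{ia}-e^{ib}\|\le\|a-b\|$ for self-adjoint $a,b$. Hence
$$1+\re u_\xi=2-\tfrac12|u_\xi-1|^2\ge\max\{0,\ 2-\tfrac12d^2|\xi|^2\}.$$
Since $d^2<1/2$, it follows that
$$1+\re t\ \ge\int_{|\xi|^2\le8}k(\xi)\big(2-\tfrac12d^2|\xi|^2\big)d\xi
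\ >\ \frac1{2\pi}\int_{|\xi|^2\le8}\Big(1-\frac{|\xi|^2}8\Big)^3d\xi=1.$$
Thus $\re t$ dominates a positive scalar, and $t$ is invertible.

Next, $h(y)tf(x)=0$ whenever $f$ and $h$ are continuous and the sets $\{f\neq0\}$ and $\{h\ne0\}$ are at distance at least $2$. Indeed, if $x=\sum\lambda_ip_i$ and $y=\sum\nu_jq_j$ have finite spectra, then
$$h(y)tf(x)=\sum_{i,j}h(\nu_j)\,\hat k(\nu_j-\lambda_i)\,f(\lambda_i)\,q_jp_i=0.$$
In general, represent $A$ on a Hilbert space, approximate $x$ and $y$ in norm by such operators, and use dominated convergence.

Now let $O$ be open and $\ep>0$. Take $f\ge0$ with $\{f>0\}=O$, and $g\ge0$ with $g=1$ on $O_2$ and $\{g>0\}=O_{2+\ep}$. With $h=1-g$ we obtain $f(x)=t^{-1}g(y)\,tf(x)$. Hence $\mu_x(O)\le\mu_y(O_{2+\ep})$.
\end{proof}

\begin{rem}
Averaging $u_\xi$ against a Fourier kernel is an idea from \cite{BDM}. There the transform of the kernel equals $1/z$ outside a disc, and the average solves a Sylvester equation. For matrices, $D_c$ is the optimal matching distance. The best earlier dimension-free constant known to us is about $2.9039$ (\cite{BDK,HB}; see \cite{Ta} for a recent account), so $2\sqrt2\approx2.83$ is a small improvement.
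\end{rem}

\section{Normal elements with trivial $K_1$}

The next lemma was proved for integers in \cite{HN} and stated for countable weakly unperforated groups in \cite[3.3]{HL}. See also \cite{EL} for the use of interpolation in this problem. We delete one edge at a time, as in Rado's proof of Hall's theorem \cite{Ra}. For a family $(a_i)$, write $a(S)=\sum_{i\in S}a_i$.

\begin{lem}\label{Marr}
Let $I,J$ be finite sets and $R\subset I\times J$. For $S\subset I$ put $R(S)=\{j:(i,j)\in R\text{ for some }i\in S\}$. Let $a_i$ $(i\in I)$ and $b_j$ $(j\in J)$ belong to a partially ordered abelian group with Riesz interpolation. Suppose that $a(I)=b(J)$ and
\begin{equation}\label{M1}
a(S)\le b(T)\quad\text{whenever }R(S)\subset T\subset J.
\end{equation}
Then there are $c_{ij}\ge0$, zero for $(i,j)\notin R$, with $\sum_jc_{ij}=a_i$ and $\sum_ic_{ij}=b_j$.
\end{lem}

\begin{proof}
We use induction on $|R|$. If $R=\emptyset$, then $a_i\le0\le b_j$ for all $i,j$, and $a(I)=b(J)$ forces them all to vanish.

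Otherwise fix $(i,j)\in R$ and let $R'=R\setminus\{(i,j)\}$. It suffices to find $c\ge0$ such that (\ref{M1}) holds for $R'$ after $c$ is subtracted from $a_i$ and from $b_j$; we then put $c_{ij}=c$. If $R'(S)\subset T$, then $R(S)\subset T$ unless $i\in S$ and $j\notin T$. So the only conditions on $c$ are $c\ge0$ and
\begin{align*}
c&\ge a(S)-b(T)&&\text{when }R'(S)\subset T,\ i\in S,\ j\notin T,\\
c&\le b(T')-a(S')&&\text{when }R'(S')\subset T',\ i\notin S',\ j\in T'.
\end{align*}
The upper bounds are non-negative, since $R(S')\subset T'$. Moreover $R(S\cup S')\subset T\cup T'$ because $j\in T'$, and $R(S\cap S')\subset T\cap T'$ because $i\notin S'$. Therefore
$$a(S)+a(S')=a(S\cup S')+a(S\cap S')\le b(T\cup T')+b(T\cap T')=b(T)+b(T').$$
So every lower bound is below every upper bound, and interpolation gives $c$.
\end{proof}

\begin{lem}\label{FN}
Let $A$ be unital with real rank zero and stable rank one. Suppose that $A$ is AF, or that $A$ is simple and $\ind_x=0$. Then $x$ is a limit of normal elements with finite spectrum.
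\end{lem}

\begin{proof}
We check the hypothesis of Theorem \ref{FR}. In an AF-algebra, $\Inv_0(A)$ is dense. In the simple case only $\lambda\in X$ needs attention, and we may take $\lambda=0$. Let $g$ be continuous, uniformly close to the identity function, and zero near $0$. By real rank zero there is a projection $p\ne0$ with $g(x)\in(1-p)A(1-p)$. Approximate $g(x)$ by an invertible element $b$ of this corner, and choose a unitary $v\in pAp$ with $[v]=-[b]$ in $K_1(A)$. For small $\ep>0$, the element $b\oplus\ep v$ is close to $x$ and lies in $\Inv_0(A)$.
\end{proof}

\begin{thm}\label{Main}
Let $A$ be a unital AF-algebra and let $x,y\in A$ be normal. Then
$$\frac1{2\sqrt2}\,D_c(x,y)\le\dist(\U(x),\U(y))\le D_c(x,y).$$
The same holds if $A$ is unital and simple, with real rank zero and stable rank one, and $\ind_x=0$ and $\ind_y=0$.
\end{thm}

\begin{proof}
The lower bound is Lemma \ref{Lip} applied to $u^*xu$ and $y$. By the same lemma and the triangle inequality, $D_c$ is norm continuous. So, by Lemma \ref{FN}, we may assume for the upper bound that $x=\sum\lambda_ip_i$ and $y=\sum\nu_jq_j$ have finite spectra.

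Let $r>D_c(x,y)$ and $R=\{(i,j):|\lambda_i-\nu_j|<r\}$. By (\ref{Hall}), the elements $a_i=[p_i]$ and $b_j=[q_j]$ of $K_0(A)$ satisfy (\ref{M1}). Lemma \ref{Marr} and cancellation give orthogonal decompositions $p_i=\sum_jp_{ij}$ and $q_j=\sum_iq_{ij}$, with $p_{ij}$ equivalent to $q_{ij}$ and both zero for $(i,j)\notin R$. Adding the partial isometries gives a unitary $u$ with $u^*p_{ij}u=q_{ij}$. Then $\|u^*xu-y\|=\|\sum_{i,j}(\lambda_i-\nu_j)q_{ij}\|<r$.
\end{proof}

\section{Cuts and small corners}

In Sections 4--6, $A$ is unital, simple and infinite dimensional, with real rank zero and stable rank one. Matrix algebras are already covered by Theorem \ref{Main}.

\begin{df}
A \emph{cut} of $(x,y)$ is a pair $(S,G)$ of relatively clopen sets $S\subset X$ and $G\subset Y$ whose spectral projections $\chi_S(x)$ and $\chi_G(y)$ are equivalent. Its \emph{width} is $\dist(S,Y\setminus G)$. The cuts $(\emptyset,\emptyset)$ and $(X,Y)$ are \emph{trivial}. In any other cut, both sets are non-empty and proper. Define
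\begin{align*}
E(x,y)&=\inf\{r>D_c(x,y):\text{ every cut of width at least $r$ has }G\cap X\subset S\},\\
E'(x,y)&=\inf\{r>D_c(x,y):\text{ every cut of width at least $r$ is trivial}\}.
\end{align*}
Thus $D_c\le E\le E'$, with equality throughout if $X$ or $Y$ is connected.
\end{df}

\begin{lem}\label{Sym}
$D_c$ and $E'$ are symmetric.
\end{lem}

\begin{proof}
For $D_c$ (compare \cite[2.15]{HL}), let $s>r>D_c(x,y)$, let $O$ be open, and put $U=\C\setminus\overline{O_r}$. Then $O_s\cup U=\C$ and $U_r\cap O=\emptyset$, so
$$[1]+\mu_y(O)\le\mu_x(O_s)+\mu_x(U)+\mu_y(O)\le\mu_x(O_s)+\mu_y(U_r)+\mu_y(O)\le\mu_x(O_s)+[1].$$
Now cancel $[1]$. For $E'$, note that a cut $(S,G)$ of $(x,y)$ gives a cut $(Y\setminus G,X\setminus S)$ of $(y,x)$ of the same width.
\end{proof}

We recall three definitions from \cite[4.1, 6.2, 2.19]{HL}, written in terms of elements. They are needed only to deduce the statements of \cite{HL} from ours.

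\begin{df}\label{HLdef}
(i) If $X\cap Y=\emptyset$, then $D_c^e(x,y)=D_c(x,y)$. Otherwise $D_c^e(x,y)$ is the infimum of those $r$ for which, for every $\ep>0$, there are a projection $e$ and normal elements $h\in eAe$ and $a,b\in(1-e)A(1-e)$ as follows. The spectrum of $h$ is a finite $\ep$-dense subset of $X\cap Y$, we have $\spc(a)\subset X$ and $\spc(b)\subset Y$, all tracial states are less than $\ep$ on $e$, and
$$D_c(x,h\oplus a)<\ep,\qquad D_c(y,h\oplus b)<\ep,\qquad D_c(a,b)<r.$$

(ii) The pair $(x,y)$ has a \emph{hub} if the following holds for all finite clopen partitions of $X$ and of $Y$ and all $\ep>0$. There are $a=\sum s_kp_k$ and $b=\sum t_kp_k$, with $s_k\in X$, $t_k\in Y$ and finitely many non-zero projections $p_k$ of sum $1$, such that
$$D_c(x,a)<\ep,\qquad D_c(y,b)<\ep,\qquad |s_k-t_k|<D_c(x,y)+\ep,$$
and each non-empty intersection of a piece of $X$ with a piece of $Y$ contains both $s_k$ and $t_k$ for some $k$.

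(iii) $D^T(x,y)$ is the infimum of those $r$ for which $Y\subset X_r$ and $d_\tau(\mu_x(O))<d_\tau(\mu_y(O_r))$ for all tracial states $\tau$ and all open $O$ with $\emptyset\ne O\cap X\ne X$. Here $d_\tau(a)=\lim_n\tau(a^{1/n})$. (In \cite{HL} sets missing $X$ are tested too, which can only increase $D^T$.)
\end{df}

Whenever $D^T$ appears we assume \emph{strict comparison}: if $d_\tau(a)<d_\tau(b)$ for all $\tau$, then $a\lesssim b$. In \cite[2.6]{HL} this is taken as a consequence of weak unperforation. It is one if $\tau$ ranges over normalized $2$-quasitraces \cite{Pe}, and our proof works with either reading.

\begin{prop}\label{Comp}
We have $E\le2D_c$ and $E\le D_c^e$. If $(x,y)$ has a hub, then $E(x,y)=D_c(x,y)$. If $A$ has strict comparison, then $E'\le D^T$.
\end{prop}

\begin{proof}
Let $(S,G)$ be a cut with a point $\zeta\in(G\cap X)\setminus S$. For the first three assertions we must bound its width. In each case too large a width will give $[\chi_S(x)]+c\le[\chi_G(y)]$ with $c\ne0$, which contradicts cancellation.

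Suppose that the width is at least $2r$, where $r>D_c(x,y)$. If $\dist(\zeta,S)>r$, apply (\ref{Hall}) to $S$: the set $S_r\cap Y$ lies in $G$ and misses a neighbourhood of $\zeta$. If $\dist(\zeta,S)\le r$, apply (\ref{Hall}) to $S\cup\{\zeta\}$, whose $r$-neighbourhood meets $Y$ only inside $G$. Both cases give the contradiction, so $E\le2D_c$.

For the next two assertions, note that if $\ep$ is small and $a',b'$ are normal with spectra in $X,Y$ respectively, then by (\ref{Hall}) and Lemma \ref{Sym}
$$D_c(x,a')<\ep,\ D_c(y,b')<\ep\quad\Longrightarrow\quad[\chi_S(a')]=[\chi_S(x)],\ [\chi_G(b')]=[\chi_G(y)].$$

Suppose that the width is at least $r>D_c^e(x,y)$, and take $h,a,b$ as in \ref{HLdef}(i). Then $[\chi_S(a)]\le[\chi_G(b)]$ by (\ref{Hall}). Also $\chi_S(h)\le\chi_G(h)$, since $S\cap Y\subset G$. These two projections differ, because $h$ has an eigenvalue near $\zeta$. Taking $a'=h\oplus a$ and $b'=h\oplus b$ gives the contradiction. As $D_c\le D_c^e$ by the triangle inequality, we get $E\le D_c^e$.

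Suppose that there is a hub and that the width exceeds $D_c(x,y)$. Take $a,b$ as in \ref{HLdef}(ii) for the partitions $\{S,X\setminus S\}$ and $\{G,Y\setminus G\}$. For small $\ep$, if $s_k\in S$ then $t_k\in G$, while for some $k$ we have $s_k\notin S$ and $t_k\in G$. So $\chi_S(a)$ is a proper subprojection of $\chi_G(b)$, again a contradiction.

Finally let $r>D^T(x,y)$. Then $\mu_x(O)\le\mu_y(O_r)$ for all open $O$. This is clear if $O$ misses or contains $X$, and is strict comparison otherwise. A non-trivial cut $(S,G)$ of width greater than $r$ would violate the strict inequality in \ref{HLdef}(iii) for $O=S_\eta$ with $\eta$ small. Hence $E'(x,y)\le r$.
\end{proof}

The next lemma shows that, away from cuts, the inequalities defining $D_c$ hold with a fixed projection to spare.

\begin{lem}\label{Slack}
Let $r>D_c(x,y)$ and $\ep>0$. There is a projection $p\ne0$ such that every open set $O$ satisfies one of the following:
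\begin{enumerate}
\item[\rm(a)] $\mu_x(O)+[p]\le\mu_y(O_{r+3\ep})$;
\item[\rm(b)] some cut $(S,G)$ of width at least $r$ has $X\cap O\subset S\subset O_{2\ep}$ and $G\subset O_{r+3\ep}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a finite cover of $X$ by open discs of diameter less than $\ep$. Given $O$, let $U$ be the union of the discs meeting $O$. Then $X\cap O\subset U\subset O_\ep$, and
$$\mu_x(O)\le\mu_x(U)\le\mu_x(U_\ep)\le\mu_y(U_{r+\ep})\le\mu_y(U_{r+2\ep})\le\mu_y(O_{r+3\ep}).$$
If $X$ meets $U_\ep\setminus\overline U$, or $Y$ meets $U_{r+2\ep}\setminus\overline{U_{r+\ep}}$, then real rank zero gives a projection $p_U\ne0$ with
$$\mu_x(U)+[p_U]\le\mu_y(U_{r+2\ep}).$$
Otherwise $S=X\cap U_\ep$ and $G=Y\cap U_{r+2\ep}$ are clopen, $\dist(S,Y\setminus G)\ge r$, and $\chi_S(x)\lesssim\chi_G(y)$. Then either the two projections are equivalent and (b) holds, or the difference of their classes provides $p_U$. Only finitely many sets $U$ occur, so we may take $p\ne0$ subequivalent to every $p_U$.
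\end{proof}

\begin{lem}\label{Split}
Let $F\subset\C$ be finite and $\ep>0$. There is a continuous $g:\C\to\C$, with $|g(z)-z|<\ep$ on $\C$ and $g(z)=z$ on $F$, which has the following property. For each normal $x$ with $F\subset X$ there is a projection $p\ne0$ such that, whenever $e\lesssim p$ is a projection and $w\in eAe$ is normal with $\spc(w)\subset F$, the element $g(x)$ is unitarily equivalent to $x'\oplus w$ for some normal $x'\in(1-e)A(1-e)$. Moreover $\spc(x')\cup F_\ep=X\cup F_\ep$, and $\ind_{x'}=\ind_x$ off this set.
\end{lem}

\begin{proof}
Take disjoint closed discs of radius less than $\ep/2$ centred at the points $\lambda\in F$. Let $g$ be the identity outside them, map each into itself, and be equal to $\lambda$ near $\lambda$. Choose $f_\lambda\ge0$ with $f_\lambda(\lambda)=1$, supported in that neighbourhood of $\lambda$, and a non-zero projection $p_\lambda\in\overline{f_\lambda(x)Af_\lambda(x)}$. The $p_\lambda$ are mutually orthogonal, and $g(x)p_\lambda=p_\lambda g(x)=\lambda p_\lambda$. Take $p\ne0$ subequivalent to all of them.

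If $w=\sum\lambda e_\lambda$, then each $e_\lambda$ is equivalent to a subprojection of $p_\lambda$. By cancellation, one unitary carries these subprojections onto the $e_\lambda$. This gives $x'$. The last assertion holds because $\ind_w=0$ and the straight-line homotopy from the identity to $g$ moves points only within discs contained in $F_\ep$.
\end{proof}

\begin{lem}\label{Model}
Suppose that $K_1(A)\ne0$. Let $Z\subset\C$ be compact and non-empty, let $n:\C\setminus Z\to K_1(A)$ be locally constant and zero near $\infty$, and let $\ep>0$. There is a compact set $K$ with $Z_\ep\subset K\subset Z_{2\ep}$ such that every non-zero corner of $A$ contains normal elements $z_+$ and $z_-$ with spectrum $K$ and with $\ind_{z_\pm}=\pm n$ off $K$.
\end{lem}

\begin{proof}
The function $n$ takes finitely many values off $Z_\ep$. For each non-zero value $\alpha$, the compact set $\{n=\alpha\}\setminus Z_\ep$ lies in the open set $\{n=\alpha\}$. So there are finitely many closed curves in $\{n=\alpha\}\cap Z_\ep$ whose total winding number is $1$ on the compact set and $0$ outside the open set \cite[13.5]{Ru}. Label these curves by $\alpha$. Add finitely many closed Peano curves whose images are discs lying in $Z_{2\ep}$ and covering $Z_\ep$, and give them arbitrary non-zero labels. Let $\gamma_j:\T\to\C$ be all these curves, $\alpha_j$ their labels, and $K$ the union of their images.

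Write the unit of the corner as a sum of non-zero projections $e_j$, and choose unitaries $u_j\in e_jAe_j$ of class $\alpha_j$. As $\alpha_j\ne0$, we have $\spc(u_j)=\T$. Put $z_\pm=\bigoplus_j\gamma_j(u_j^{\pm1})$; both have spectrum $K$. For $\lambda\notin K$, let $m_j$ be the winding number of $\gamma_j$ about $\lambda$. It is zero for the Peano curves. Hence $\ind_{z_\pm}(\lambda)=\pm\sum_jm_j\alpha_j=\pm n(\lambda)$.
\end{proof}

\section{Normal elements with non-zero $K_1$}

\begin{thm}\label{Equal}
If $\ind_x=\ind_y$ off $X\cup Y$, then $\dist(\U(x),\U(y))\le E(x,y)$.
\end{thm}

\begin{proof}
Put $Z=X\cap Y$. The two indices glue to a locally constant function $n$ on $\C\setminus Z$. If $Z=\emptyset$ or $K_1(A)=0$, then $n=0$ and Theorem \ref{Main} applies. Assume otherwise.

Let $\ep>0$ and $r>E(x,y)+2\ep$. Choose a finite set $F\subset Z$ with $Z\subset F_\ep$, take $g$ from Lemma \ref{Split}, and put $x_1=g(x)$ and $y_1=g(y)$. Then $D_c(x_1,y_1)<r$. A cut $(S,G)$ of $(x_1,y_1)$ of width at least $r$ pulls back under $g$ to a cut of $(x,y)$ of width at least $r-2\ep>E(x,y)$. The two sets in the latter cut have the same intersection with $Z$. Since $g$ fixes $F$, we get
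\begin{equation}\label{SF}
S\cap F=G\cap F.
\end{equation}

Choose a projection $e\ne0,1$ subequivalent to the projections given by Lemma \ref{Split} for $x$ and for $y$, and by Lemma \ref{Slack} for $(x_1,y_1)$. Write $e=e_++e_-$ with $e_\pm\neq0$, and take $z_\pm\in e_\pm Ae_\pm$ from Lemma \ref{Model}. The element $z_+\oplus z_-$ has index zero and spectrum $K\subset F_{3\ep}$. Approximate it within $\ep$ by Lemma \ref{FN}, and move the eigenvalues to $F$. This gives a normal $w\in eAe$ with
$$\spc(w)\subset F,\qquad\|w-z_+\oplus z_-\|<5\ep.$$
By Lemma \ref{Split}, after conjugating $x$ and $y$ we have $x_1=x'\oplus w$ and $y_1=y'\oplus w$.

We claim that $D_c(x',y')\le r+3\ep$. Let $O$ be open and put $V=O_{r+3\ep}$. In case (a) of Lemma \ref{Slack},
$$\mu_{x'}(O)+[e]\le\mu_{x_1}(O)+[e]\le\mu_{y_1}(V)\le\mu_{y'}(V)+[e],$$
and we cancel $[e]$. In case (b), (\ref{SF}) gives $\chi_S(w)=\chi_G(w)$. Cancelling this projection, we obtain
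$$\mu_{x'}(O)\le[\chi_S(x')]=[\chi_G(y')]\le\mu_{y'}(V).$$
The claim follows.

Since $F_\ep\subset K$, the last part of Lemma \ref{Split} shows that $x'\oplus z_-$ and $y'\oplus z_-$ have index $n-n=0$ off their spectra. By Theorem \ref{Main}, their unitary orbits in $(1-e_+)A(1-e_+)$ are at distance at most $r+3\ep$. Add the summand $z_+$ to both. The resulting elements are within $6\ep$ of $x$ and $y$ respectively. Hence $\dist(\U(x),\U(y))\le r+15\ep$. Now let $\ep\to0$ and $r\to E(x,y)$.
\end{proof}

With Lemma \ref{Lip} and Proposition \ref{Comp}, this gives both parts of \cite[6.7]{HL}.

\begin{cor}\label{HL67}
If $\ind_x=\ind_y$ off $X\cup Y$, then
$$\frac1{2\sqrt2}\,D_c(x,y)\le\dist(\U(x),\U(y))\le\min\{D_c^e(x,y),\,2D_c(x,y)\}.$$
If moreover $(x,y)$ has a hub, or $X$ or $Y$ is connected, then $\dist(\U(x),\U(y))\le D_c(x,y)$.
\end{cor}

\section{Normal elements with different $K_1$ maps}

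Let $\Lambda$ be the closure of $\{\lambda\notin X\cup Y:\ind_x(\lambda)\ne\ind_y(\lambda)\}$. Put
$$\rho_x=\sup_{\lambda\in\Lambda}\dist(\lambda,X),\qquad\rho_y=\sup_{\lambda\in\Lambda}\dist(\lambda,Y),$$
where $\sup\emptyset=0$. As in \cite{HL}, we enlarge one spectrum until it covers $\Lambda$.

\begin{thm}\label{Diff}
For all normal $x,y\in A$,
$$\dist(\U(x),\U(y))\le\max\{E'(x,y),\rho_x,\rho_y\}+\min\{\rho_x,\rho_y\}.$$
If $A$ has strict comparison, then $D^T$ may replace $E'$. This is the bound $D_1$ of \cite[7.3]{HL}.
\end{thm}

\begin{proof}
By Lemma \ref{Sym} and Proposition \ref{Comp}, it suffices to prove the bound $\max\{E'(x,y),\rho_x\}+\rho_y$. By Theorem \ref{Main} we may assume that $K_1(A)\ne0$. Let $\ep>0$ and $r>\max\{E'(x,y),\rho_x\}+\ep$. Then $Y\cup\Lambda\subset X_r$. Choose a finite $F\subset Y$ with $Y\subset F_\ep$, and put $y_1=g(y)$ with $g$ from Lemma \ref{Split}. Then $D_c(x,y_1)<r$. Pulling back under $g$ shows that every cut of $(x,y_1)$ of width at least $r$ is trivial.

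Cover $(Y\cup\Lambda)_\ep$ by closed discs $B_1,\dots,B_m$ of radius $2\ep$ with centres in $Y\cup\Lambda$. Pick $\lambda_j\in F$ within $\rho_y+\ep$ of the centre of $B_j$. Choose a projection $e\ne0$ subequivalent to the projections given by Lemma \ref{Split} for $y$ and by Lemma \ref{Slack} for $(x,y_1)$. Write $e=e_0+\dots+e_m$ with every $e_j\ne0$. After conjugating $y$, we have $y_1=y'\oplus\sum_{j\ge1}\lambda_je_j$. As in Lemma \ref{Model}, a Peano curve gives a normal $k_j\in e_jAe_j$ with spectrum $B_j$. Put $y_2=y'\oplus k_1\oplus\dots\oplus k_m$. Then
$$\|y-y_2\|\le\rho_y+4\ep,\qquad\spc(y_2)=\bigcup_jB_j\subset X_{r+2\ep},$$
and $\ind_{y_2}=\ind_y=\ind_x$ off $X\cup\spc(y_2)$.

Let $O$ be an open set meeting $X$, and put $V=O_{r+4\ep}$. In case (a) of Lemma \ref{Slack} we have $\mu_x(O)+[e]\le\mu_{y_1}(V)\le\mu_{y_2}(V)+[e-e_0]$. In case (b) the cut is trivial, so $X\subset O_{2\ep}$. Hence
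$$\mu_x(O)+[e_0]\le\mu_{y_2}(V)\qquad\text{or}\qquad\spc(y_2)\subset V.$$
It follows that $D_c(x,y_2)\le r+4\ep$. If $(S,G)$ were a non-trivial cut of $(x,y_2)$ of width greater than $r+4\ep$, both alternatives would fail for $O=S_\eta$ with $\eta$ small. So $E(x,y_2)\le r+4\ep$, and Theorem \ref{Equal} gives $\dist(\U(x),\U(y))\le r+\rho_y+8\ep$.
\end{proof}

The other bound stated in \cite[7.3]{HL} is $D_2=D_c^e(x,y)+2\min\{\rho_x,\rho_y\}$. Its proof there uses a common summand which is dense in $X\cap Y$, although enlarging one spectrum can also enlarge the intersection. The bound itself can fail.

\begin{exm}
Let $B$ be an irrational rotation algebra and $v\in B$ a canonical generator, so that $2[v]\ne0$ in $K_1(B)$. Put $u=\diag(v,-v)$ and $s=\diag(1,-1)$ in $M_2(B)$. For small $\delta>0$ and $\delta'=\delta+\delta^2$, define
$$x=\diag(\delta u,\ s),\qquad y=\diag(is,\ \delta'u)\qquad\text{in }A=M_4(B).$$
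The spectra are disjoint, so $D_c^e(x,y)=D_c(x,y)$. The set $\Lambda$ is the annulus $\delta\le|\lambda|\le\delta'$, so $\rho_x=\rho_y=\delta^2$.

If $O$ contains $i$ or $-i$ and $r>\sqrt{1+\delta^2}$, then $O_r$ contains a closed half of $\delta\T$. So $\mu_{\delta u}(O_r)=\mu_{\delta v}(O_r)+\mu_{\delta v}(-O_r)\ge[1_B]$. If $O$ contains both points, then $O_r\supset\delta\T$. Hence $D_c(is,\delta u)\le\sqrt{1+\delta^2}$. The other block is similar, and therefore $D_2\le1+O(\delta^2)$.

We show that $\dist(\U(x),\U(y))\ge1+\delta-O(\delta^2)$. Let $\tilde y$ be a unitary conjugate of $y$ with $\|x-\tilde y\|\le1+\delta$. Write $\tilde y=i\sigma+y_0$, where $\sigma=\sigma^*$, $Q=\sigma^2$ is the spectral projection for $\{\pm i\}$, and $y_0\in(1-Q)A(1-Q)$ has norm $\delta'$. Put $P=\diag(0,1)$, $e=1-P$ and $a=\diag(0,s)-i\sigma$. Then $P+Q=(a^*a+aa^*)/2$ and $\|a\|\le1+O(\delta)$. Hence $\|PQ\|=\|P+Q\|-1=O(\delta)$. So $Q$ is within $O(\delta)$ of a subprojection of $e$. That subprojection is $e$ itself, since $[Q]=[e]$. Consequently
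$$\|ey_0e\|=O(\delta^3),\qquad(e\sigma e)^2=e-e(1-Q)e-e\sigma P\sigma e=e+O(\delta^2).$$
Thus $e\tilde ye$ is within $O(\delta^2)$ of $is'$ for a self-adjoint unitary $s'\in eAe=M_2(B)$. The unitary $s'u$ has class $2[v]\ne0$, so its spectrum is $\T$. Therefore
$$\|x-\tilde y\|\ge\|\delta u-is'\|-O(\delta^2)=\|\delta s'u-i\|-O(\delta^2)=1+\delta-O(\delta^2).$$

So $\dist(\U(x),\U(y))>D_2$ for small $\delta$. With $\delta'=\delta$, the same computation shows that $D_c$ cannot replace $D_c^e$ in (\ref{I2}).
\end{exm}

\section{Lower bounds}

Now $A$ is any unital \CA. Define $d_c(x,y)$ as $D_c(x,y)$, but testing only open discs $O$ and requiring the comparison in both directions. It is at least the Hausdorff distance between $X$ and $Y$. Put
$$\rho_1(x,y)=\sup\{\dist(\lambda,X)+\dist(\lambda,Y):\lambda\notin X\cup Y,\ \ind_x(\lambda)\ne\ind_y(\lambda)\}.$$
The tracial quantities $D_T$ and $d_T$ of \cite{HL} are defined by applying every $d_\tau$ to the inequalities that define $D_c$ and $d_c$. Thus $D_T\le D_c$ and $d_T\le d_c$. The next result therefore contains the lower bounds of \cite[8.3, 8.5, 8.8]{HL}, without the assumption of tracial rank zero. The term $\rho_1$ is due to Davidson \cite{Dv2}, and the estimate of $\|QP\|$ below is the one used in \cite[8.5]{HL}.

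\begin{thm}
For all normal elements $x,y$ of a unital \CA,
$$\dist(\U(x),\U(y))\ge\max\Big\{\frac1{2\sqrt2}\,D_c(x,y),\ d_c(x,y),\ \rho_1(x,y)\Big\}.$$
\end{thm}

\begin{proof}
Each term is unitarily invariant, so it suffices to bound it by $\|x-y\|$. For the first term this is Lemma \ref{Lip}.

Let $r>\|x-y\|$ and let $O$ be an open disc of radius $s$. We may assume that its centre is $0$. In a faithful representation, let $P$ and $Q$ be the spectral projections of $x$ for $\overline O$ and of $y$ for $\C\setminus O_r$. Then
$$(s+r)\|QP\|\le\|QyP\|\le\|x-y\|+s\|QP\|,$$
so $\theta=\|QP\|<1$. Take $f\ge0$ with $\{f>0\}=O$, and $0\le g\le1$ with $g=1$ on $O_r$ and $\{g>0\}=O_{r+\ep}$. Then $f(x)(1-g(y))f(x)\le\theta^2f(x)^2$. Hence $(1-\theta^2)f(x)^2\le f(x)g(y)f(x)$, and $\mu_x(O)\le\mu_y(O_{r+\ep})$. Exchanging $x$ and $y$ completes the proof that $d_c(x,y)\le\|x-y\|$.

Finally, suppose that $\lambda\notin X\cup Y$ and $\|x-y\|<\dist(\lambda,X)+\dist(\lambda,Y)$. Each point of the segment from $\lambda-x$ to $\lambda-y$ is at distance less than $\|(\lambda-x)^{-1}\|^{-1}$ from the first end or less than $\|(\lambda-y)^{-1}\|^{-1}$ from the second. So it is invertible, and $\ind_x(\lambda)=\ind_y(\lambda)$.
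\end{proof}

\end{document}
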